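\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{defnABC}[thmABC]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rH}{\mathrm H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[An elementary non-liftable threefold]{An elementary example for the Esnault--Srinivas--Stix obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
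We give a short proof, in every characteristic $p>0$, that the fundamental group of a smooth projective variety need not be $p'$-discretely finitely generated. The example is an explicit quotient of a product of three curves by a group of order $4p$, and the proof comes down to the fact that $c\bar c=-1$ has no complex solution.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lifting and \'etale topology}
Throughout, $k$ is an algebraically closed field of characteristic $p>0$, varieties are connected, and $\ell\ne p$ is one fixed prime. A smooth proper $k$-variety \emph{lifts to characteristic $0$} if it is the special fibre of a smooth proper scheme over a complete noetherian local domain of characteristic $0$ with residue field $k$.

Varieties that do not lift were first found by Serre \cite{Ser61}. Esnault, Srinivas and Stix \cite{ESS} discovered that the \'etale fundamental group alone can rule out a lift. An account of their proof is also given in Esnault's lectures \cite{Esn23}. More recently Hu and Zhang \cite{HZ26} obtained a related obstruction from the $\ell$-adic cohomology ring, which applies to simply connected varieties.

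\subsection{The statement}
We write $H^{(p')}$ for the inverse limit of those finite quotients of a group $H$ whose order is prime to $p$, using continuous quotients if $H$ is profinite.

\begin{defnABC}[{\cite[Def.~2.4]{ESS}}]\label{defn:main}
Call a profinite group $\pi$ \textbf{$p'$-discretely finitely generated} when it receives a homomorphism $\gamma\colon\Gamma\to\pi$ from a finitely generated abstract group with these two properties:
\begin{enumerate}[label=(\roman*)]
\item the image of $\gamma$ is dense;
\item if $U\subseteq\pi$ is an open subgroup and $\Gamma_U=\gamma^{-1}(U)$, then $\Gamma_U^{(p')}\to U^{(p')}$ is an isomorphism.
\end{enumerate}
\end{defnABC}

The purpose of this note is to simplify the proof of the main result of \cite{ESS}.

\begin{thmABC}[see Theorem~\ref{thm:example} and Corollary~\ref{cor:nolift}]\label{thm:main}
Over every algebraically closed field $k$ of characteristic $p>0$ there is a smooth projective threefold $X$ whose fundamental group is not $p'$-discretely finitely generated. Such an $X$ has no lift to characteristic $0$.
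\end{thmABC}

The example in \cite{ESS} is $(C\times P)/\Aut(C)$. Here $C$ is Roquette's curve $y^2=x^p-x$ for $p\ge5$, and $P$ is a simply connected variety with a free action of $\Aut(C)$, provided by the Godeaux--Serre construction. The main work is to show that the representation $\rH^1(C,\Q_\ell)$ has no $\Q$-form. For this the authors determine $\Aut(C)$, prove that the representation is absolutely irreducible, deduce from Honda--Tate theory that $C$ is supersingular, and compute a Schur index using theorems of Tate and Deuring.

We need none of these steps, nor the Godeaux--Serre construction, nor independence of $\ell$. The argument also covers $p=2$ and $p=3$.

\subsection{Outline}
We work with two automorphisms $\sigma,\tau$ that satisfy
\begin{equation}\label{eq:rel}
\sigma^p=\tau^2=(\sigma\tau)^2,\qquad \sigma^{2p}=1.
\end{equation}
These are the relations of the dicyclic group of order $4p$. They imply
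\begin{equation}\label{eq:inv}
\sigma\tau=\tau\sigma^{-1}.
\end{equation}
Section~\ref{sec:groups} links Definition~\ref{defn:main} to lifts and to $\Q$-forms. In Section~\ref{sec:real} we see that, for real matrices satisfying \eqref{eq:rel}, a primitive $2p$-th root of unity is never a simple eigenvalue of $\sigma$. In Section~\ref{sec:curves} we write down $\sigma$ and $\tau$ on a curve $C$ and on the square of an ordinary elliptic curve $E$. The factor $E\times E$ makes the action on $C\times E\times E$ free. The factor $C$ forces the forbidden simple eigenvalue on any $\Q$-form of $\rH^1$. This proves the theorem in Section~\ref{sec:example}.

The two propositions of Section~\ref{sec:groups}, which we reprove, are due to Esnault, Srinivas and Stix. So is the idea of taking a diagonal quotient with Roquette's curve as a factor. The failure of rationality for wild actions of finite groups on curves goes back to Serre's study of Artin representations \cite{Ser60}, continued by Fontaine \cite{Fon71}. Lemma~\ref{lem:real} is the classical Frobenius--Schur argument that separates real from quaternionic representations. Making an action free by means of translations is familiar from bielliptic surfaces and from Igusa's example \cite{Igu55}. Our contribution is the explicit threefold, and the observation that for it the eigenvalues of the single automorphism $\sigma$ suffice.

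\section{Discrete finite generation}\label{sec:groups}

\subsection{Liftable varieties}
Let $A$ be a complete noetherian local domain with residue field $k$, and let $\bar K$ be an algebraic closure of its fraction field. We use Grothendieck's specialization theorem \cite[Exp.~X, 1.2, 2.1--2.4, 3.9]{SGA1} in the following form. If $Z$ is smooth and proper over $A$ and $Z_k$ is connected, then $Z_{\bar K}$ is connected, the map $\pi_1(Z_k)\to\pi_1(Z)$ is an isomorphism, and the map $\pi_1(Z_{\bar K})\to\pi_1(Z)$ is surjective and an isomorphism on pro-$p'$-completions.

\begin{prop}\label{prop:lift}
If a smooth proper $k$-variety $X$ lifts to characteristic $0$, then $\pi_1(X)$ is $p'$-discretely finitely generated.
\end{prop}

\begin{proof}
Let $X_A$ be a lift. Descend $X_{\bar K}$ to a variety $X_0$ over a countable algebraically closed subfield of $\bar K$, and embed this subfield in $\C$. The fundamental group $\Gamma$ of the compact manifold $X_0(\C)$ is finitely generated. Its profinite completion is $\pi_1(X_{\bar K})$, by Riemann existence and the invariance of $\pi_1$ of a proper variety under extension of algebraically closed fields \cite[Exp.~XII, 5.2; Exp.~X, 1.8]{SGA1}. We obtain a homomorphism with dense image
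\[
\gamma\colon\Gamma\to\hat\Gamma=\pi_1(X_{\bar K})\twoheadrightarrow\pi_1(X_A)\cong\pi_1(X).
\]
An open subgroup $U$ of the target is $\pi_1(Z)$ for a finite \'etale cover $Z\to X_A$ with $Z_k$ connected. Its preimage in $\hat\Gamma$ is $\pi_1(Z_{\bar K})$. Being open in $\hat\Gamma$, this group is the profinite completion of its own preimage $\Gamma_U$ in $\Gamma$. So (ii) is the specialization theorem for $Z$.
\end{proof}

\subsection{Rational forms}
An automorphism $g$ of a variety acts on cohomology by $(g^{-1})^*$.

\begin{prop}\label{prop:form}
Let $Y\to X$ be a finite \'etale Galois cover of $k$-varieties with group $G$. If $\pi_1(X)$ is $p'$-discretely finitely generated, then there is a finite dimensional representation $V$ of $G$ over $\Q$ with $V\otimes\Q_\ell\cong\rH^1(Y,\Q_\ell)$ as $G$-modules.
\end{prop}

\begin{proof}
Put $U=\pi_1(Y)$, so that $\pi_1(X)/U=G$, and choose $\gamma$ as in Definition~\ref{defn:main}. By (i) we have $\Gamma/\Gamma_U=G$. In particular $\Gamma_U$ has finite index in $\Gamma$, so it is finitely generated. By (ii) the groups $U$ and $\Gamma_U$ have the same (continuous) homomorphisms to $\Z/\ell^n$. In the limit we get
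\[
\rH^1(Y,\Z_\ell)=\Hom_{\rm cont}(U,\Z_\ell)=\Hom(\Gamma_U,\Z_\ell)=\Hom(\Gamma_U,\Z)\otimes\Z_\ell,
\]
where the last step uses finite generation. On each term the action of $G$ is induced by conjugation by $\Gamma$. Take $V=\Hom(\Gamma_U,\Z)\otimes\Q$.
\end{proof}

\section{An obstruction to rationality}\label{sec:real}

\begin{lem}\label{lem:real}
Let $\sigma,\tau$ be real square matrices satisfying \eqref{eq:rel}, and let $\zeta\in\C$ be a primitive $2p$-th root of unity. Then $\zeta$ is not a simple eigenvalue of $\sigma$.
\end{lem}

\begin{proof}
Suppose that the $\zeta$-eigenspace of $\sigma$ is a line $\C v$. Since $\sigma$ is real, $\sigma\bar v=\zeta^{-1}\bar v$. By \eqref{eq:inv} the vector $\tau\bar v$ lies in the $\zeta$-eigenspace, say $\tau\bar v=cv$. Since $\tau$ is real, $\tau v=\bar c\,\bar v$. Therefore
\[
-v=\zeta^pv=\sigma^pv=\tau^2v=c\bar c\,v,
\]
which is impossible.
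\end{proof}

\section{Two explicit actions}\label{sec:curves}

\subsection{The curve}
We define a smooth projective curve $C$ by an affine equation.

For $p$ odd, let $C$ be the curve $y^2=x^p-x$, of genus $(p-1)/2$. Choose $i\in k$ with $i^2=-1$ and set
\[
\sigma(x,y)=(x+1,-y),\qquad \tau(x,y)=(-x,iy).
\]
Then $\sigma\tau(x,y)=(1-x,-iy)$, and $\sigma^p$, $\tau^2$, $(\sigma\tau)^2$ all equal the involution $(x,y)\mapsto(x,-y)$.

For $p=2$, let $C$ be the curve $y^2+y=x^3$, of genus $1$. Choose $\omega\in k$ with $\omega^2+\omega=1$. For $a\in\{1,\omega,\omega^2\}$ set
\[
\alpha_a(x,y)=(x+a,\ y+a^2x+\omega).
\]
This preserves $C$, because $(a^2x+\omega)^2+(a^2x+\omega)=ax^2+a^2x+1=(x+a)^3+x^3$. Each $\alpha_a^2$ is the involution $(x,y)\mapsto(x,y+1)$. Take $\sigma=\alpha_1$ and $\tau=\alpha_\omega$, so that $\sigma\tau=\alpha_{\omega^2}$.

In both cases \eqref{eq:rel} holds, and twice the genus of $C$ is $\varphi(2p)$, where $\varphi$ is Euler's function.

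Recall that for a smooth projective curve of genus $g$, Kummer theory and a choice of $\Z_\ell(1)\cong\Z_\ell$ identify $\rH^1(-,\Q_\ell)$ with the rational Tate module of $\Pic^0$. This space has dimension $2g$, and the identification respects pullback \cite[Ch.~III, \S4]{Mil80}.

\begin{lem}\label{lem:eigen}
All eigenvalues of $\sigma$ on $\rH^1(C,\Q_\ell)$ are primitive $2p$-th roots of unity.
\end{lem}

\begin{proof}
Every proper divisor of $2p$ divides $p$ or $2$. So it suffices to show that the groups $H=\langle\sigma^p\rangle$ and $H=\langle\sigma^2\rangle$ have no nonzero invariants.

The involution $\sigma^p$ fixes $x$, and $[k(C):k(x)]=2$. For $p$ odd, $\sigma^2$ has order $p$ and fixes $y$, and $[k(C):k(y)]=p$. For $p=2$ the two groups coincide. Thus the quotient by $H$ is always a map $q\colon C\to\P^1$. The endomorphism $\sum_{h\in H}h^*=q^*q_*$ of $\Pic^0(C)$ factors through $\Pic^0(\P^1)=0$. Hence it is zero on $\rH^1(C,\Q_\ell)$. On the invariants it is multiplication by $|H|$, so these vanish.
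\end{proof}

\subsection{The abelian surface}
Let $E/k$ be an elliptic curve with $j(E)\notin\F_{p^2}$. It is ordinary \cite[Thm.~V.3.1]{Sil09}, so $E(k)$ has points of every finite order. Choose $t\in E(k)$ of order $2p$, and define automorphisms of the variety $E\times E$ by
\[
\sigma(u,v)=(u+t,\ v-t),\qquad \tau(u,v)=(v+pt,\ u).
\]
Then $\sigma\tau(u,v)=(v+(p+1)t,\ u-t)$. As $pt=-pt$, the maps $\sigma^p$, $\tau^2$, $(\sigma\tau)^2$ all equal translation by the point $(pt,pt)$ of order $2$. So \eqref{eq:rel} holds here too.

\section{The threefold and its fundamental group}\label{sec:example}

Let $\sigma$ and $\tau$ act diagonally on $Y=C\times(E\times E)$, and let $G\subseteq\Aut(Y)$ be the group they generate. By \eqref{eq:rel} and \eqref{eq:inv}, its elements are the $\sigma^j$ and $\sigma^j\tau$ with $0\le j<2p$.

For $0<j<2p$ the element $\sigma^j$ has no fixed point, since $jt\ne0$. No $\sigma^j\tau$ has a fixed point either, since $(\sigma^j\tau)^2=\tau^2=\sigma^p$. Thus $G$ acts freely. It follows that
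\[
X=(C\times E\times E)/G
\]
is a smooth projective threefold, and that $Y\to X$ is finite \'etale and Galois with group $G$.

\begin{thm}\label{thm:example}
The group $\pi_1(X)$ is not $p'$-discretely finitely generated.
\end{thm}

Together with Proposition~\ref{prop:lift}, this gives the remaining part of Theorem~\ref{thm:main}.

\begin{cor}\label{cor:nolift}
The threefold $X$ has no lift to characteristic $0$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Assume the contrary, and let $V$ be the $\Q$-form of $\rH^1(Y,\Q_\ell)$ given by Proposition~\ref{prop:form}. The automorphism $\sigma$ acts on each of the three factors of $Y$ separately. It therefore respects the K\"unneth decomposition
\[
\rH^1(Y,\Q_\ell)=\rH^1(C,\Q_\ell)\oplus\rH^1(E,\Q_\ell)\oplus\rH^1(E,\Q_\ell).
\]
It is the identity on the last two summands, because translations act trivially on $\Pic^0(E)$. So its characteristic polynomial is $f(T)(T-1)^4$, where $f$ is monic of degree $\varphi(2p)$. By Lemma~\ref{lem:eigen}, all roots of $f$ are primitive $2p$-th roots of unity.

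Computing the characteristic polynomial on $V$ shows that $f\in\Q[T]$. The cyclotomic polynomial $\Phi_{2p}$ is irreducible over $\Q$, shares a root with $f$, and has the same degree. Hence $f=\Phi_{2p}$. Every primitive $2p$-th root of unity is thus a simple eigenvalue of $\sigma$ on $V$. Since $\sigma$ and $\tau$ act on $V$ by rational matrices satisfying \eqref{eq:rel}, this contradicts Lemma~\ref{lem:real}.
\end{proof}

\begin{thebibliography}{SGA1}

\bibitem[Esn23]{Esn23} H.~Esnault, \emph{Lectures on local systems in algebraic-arithmetic geometry}, arXiv:2303.05773.

\bibitem[ESS]{ESS} H.~Esnault, V.~Srinivas, J.~Stix, \emph{An obstruction to lifting to characteristic $0$}, Algebr. Geom. \textbf{10} (2023), no.~3, 327--347. Our references and comparisons are to the preprint, arXiv:2106.08381.

\bibitem[Fon71]{Fon71} J.-M.~Fontaine, \emph{Groupes de ramification et repr\'esentations d'Artin}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{4} (1971), 337--392.

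\bibitem[HZ26]{HZ26} R.~Hu, S.~Zhang, \emph{Non-liftable varieties via \'etale cohomology rings}, arXiv:2607.18588.

\bibitem[Igu55]{Igu55} J.~Igusa, \emph{On some problems in abstract algebraic geometry}, Proc. Nat. Acad. Sci. U.S.A. \textbf{41} (1955), 964--967.

\bibitem[Mil80]{Mil80} J.~S.~Milne, \emph{\'Etale cohomology}, Princeton University Press, 1980.

\bibitem[Ser60]{Ser60} J.-P.~Serre, \emph{Sur la rationalit\'e des repr\'esentations d'Artin}, Ann. of Math. (2) \textbf{72} (1960), 405--420.

\bibitem[Ser61]{Ser61} J.-P.~Serre, \emph{Exemples de vari\'et\'es projectives en caract\'eristique $p$ non relevables en caract\'eristique z\'ero}, Proc. Nat. Acad. Sci. U.S.A. \textbf{47} (1961), 108--109.

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[Sil09]{Sil09} J.~H.~Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Grad. Texts in Math. \textbf{106}, Springer, 2009.

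\end{thebibliography}

\end{document}
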